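\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Et}{\widetilde{\EE}}
\newcommand{\ip}[1]{\left\langle #1 \right\rangle}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\var}{\mathrm{Var}}

\title{Short Proofs for Hypergraph Bisection, Spiked Tensors, and Degree-4 Sum-of-Squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kim, Bandeira and Goemans compared two Gaussian tensor models for a hidden bisection. The two have statistical thresholds of the same order. A semidefinite program comes within a constant factor of the threshold in one, while the degree-4 Sum-of-Squares relaxation misses it by a polynomial factor in the other. We give short, self-contained proofs of the four theorems that make up this separation. The main simplification is in the Sum-of-Squares lower bound, where one substitution and one net argument replace a projection computed in the Terwilliger algebra. The proofs also remove the logarithmic factors: the relaxation is exact for noise level at most $n/13$ and fails for noise level at least $103n$.
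\end{abstract}

\section{Introduction}

The task in community detection is to split a network into groups, knowing only which nodes interact. Its basic test case is the stochastic block model \cite{HLL83} with two groups of equal size. For graphs, the threshold for exact recovery is known \cite{ABH16}, and semidefinite programming attains it \cite{HWX16,Ban18}. The same is true in the Gaussian version of the model, where the labels $y\in\{\pm1\}^n$ are seen through a noisy copy of $yy^T$ \cite{Ban18}.

When nodes interact four at a time, there are two natural Gaussian versions. One comes from the block model for hypergraphs and the other from tensor principal component analysis \cite{MR14}. Kim, Bandeira and Goemans \cite{KBG17} showed that the two are statistically alike but respond very differently to convex relaxations. Their result consists of four theorems, which appear below under their original numbers. Related work on exact recovery in hypergraphs includes \cite{KBG18,Kim18}.

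The hardest of the four, and our main subject, is Theorem~\ref{thm:D}, on the Sum-of-Squares (SoS) relaxation. Its original proof projects the noise onto the moment sequences that respect the constraint $\one^Tx=0$. It then block-diagonalizes a matrix algebra of dimension $55$ and applies a matrix concentration inequality. We use none of these steps. After the substitution $x=(z,-z)$ the constraint holds identically, and the moment matrix we need is the identity plus a Gaussian matrix.

The ingredients have precedents. Pairing each variable with its negation is the device by which Kothari, O'Donnell and Schramm \cite{KOS19} added a bisection constraint to SoS lower bounds for sparse random constraint satisfaction problems. Perturbing the moments of a true distribution in the direction of the noise is the method of \cite{HSS15,BGL17} on the sphere, and of \cite{KBG17}. Our contribution is to see that the two together leave nothing to correct: the pairing keeps the noise coefficients independent, and the cube needs no renormalization.

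We prove the other three theorems as well, so that the whole separation is covered. The only outside results used are the textbook facts listed at the start of Appendix~\ref{app:A}. Theorems are stated for $4$-tensors with an outline of the proof, and complete proofs are in the appendices. There Theorems~\ref{thm:A} and~\ref{thm:B} are proved for every order $k\ge2$.

\subsection{The hypergraph block model and its Gaussian version}

Call $x\in\{\pm1\}^n$ \emph{balanced} if $\one^Tx=0$. Let $x^{=k}$ be the $k$-tensor whose entry at $\alpha\in[n]^k$ is $1$ if $x_{\alpha_1}=\dots=x_{\alpha_k}$ and $0$ otherwise. In the hypergraph block model with balanced labels $y$, a $k$-set is a hyperedge with one probability if it lies inside a community and with another if it does not. On tuples of distinct nodes, the mean adjacency tensor is thus an affine function of $y^{=k}$. This leads to the \emph{Gaussian planted bisection model}
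\[
\bT=y^{=k}+\sigma\bW .
\]
Throughout, $\bW$ has independent $N(0,1)$ entries and is not symmetrized. To \emph{recover} $y$ is to output $y$ or $-y$. ``With high probability'' means with probability $1-o(1)$ as $n\to\infty$, with $k$ and $\epsilon\in(0,1)$ fixed. We write $\|\cdot\|$ for the Euclidean norm of a vector or tensor and for the operator norm of a matrix.

\section{The Gaussian planted bisection model}

The maximum-likelihood estimator (MLE) maximizes $f(x)=\ip{\bT,x^{=k}}$ over balanced $x$. When $y$ is uniformly random, no estimator has a larger probability of success. Hence failure of the MLE means that recovery is impossible.

\begin{theorem}\label{thm:A}
Let $k=4$ and $\sigma^*=n^{3/2}/\sqrt{8\log n}$. With high probability, the MLE recovers $y$ if $\sigma<(1-\epsilon)\sigma^*$ and fails to do so if $\sigma>(1+\epsilon)\sigma^*$.
\end{theorem}

Success is a union bound, as in \cite{KBG17}. For failure, consider the vectors obtained from $y$ by exchanging a node $a$ of one community with a node $b$ of the other. The noise at these vectors has asymptotically the increments of a process $\gamma_a+\gamma_b$ with independent Gaussian $\gamma$'s. The Sudakov--Fernique inequality then bounds its maximum from below. Gaussian comparison is a familiar tool for recovery thresholds (see, for example, \cite{Wai06}). Here it replaces the decomposition of the noise tensor in \cite{KBG17}.

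\section{Efficient recovery}

The degree-2 part of $f$ is $2^{1-k}x^TQx$, where $Q$ is the symmetric matrix
\[
Q_{ij}=\frac12\sum_{s\ne t}\ \sum_{\alpha\in[n]^k:\ \alpha_s=i,\ \alpha_t=j}\bT_\alpha ,
\]
and $(s,t)$ ranges over ordered pairs from $[k]$. The algorithm of \cite{KBG17} keeps only this part and solves
\begin{equation}\label{eq:sdp}
\max\ \ip{Q,X}\quad\text{subject to}\quad X\succeq0,\quad X_{ii}=1\ \ (i\in[n]),\quad \ip{X,\one\one^T}=0 .
\end{equation}

\begin{theorem}\label{thm:B}
Let $k=4$ and $\sigma^*_{(2)}=\sqrt{3/32}\cdot n^{3/2}/\sqrt{\log n}$. If $\sigma<(1-\epsilon)\sigma^*_{(2)}$, then with high probability $yy^T$ is the only optimal solution of \eqref{eq:sdp}.
\end{theorem}

Both the loss in signal and the gain in noise at a feasible $X$ are measured by the single quantity $n-y^TXy/n$, and it remains to compare their coefficients. This is the Laplacian certificate of \cite{ABH16,HWX16,Ban18}, also used in \cite{KBG17}, written as a primal inequality. The general-$k$ statement in the appendix of \cite{KBG17} has a constant smaller by a factor $\sqrt2$ than the one in their Theorem~2. We obtain the larger constant for all $k$.

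\section{The standard spiked tensor model}

The second model is that of Montanari and Richard \cite{MR14} with a spike $y\in\{\pm1\}^n$:
\[
\bT=y^{\otimes4}+\sigma\bW .
\]
Its MLE maximizes $g(x)=\ip{\bT,x^{\otimes4}}$ over the cube.

\begin{theorem}\label{thm:C}
Let $\lambda^*=\sqrt2\,n^{3/2}/\sqrt{\log n}$. With high probability, the MLE recovers $y$ if $\sigma<(1-\epsilon)\lambda^*$ and fails to do so if $\sigma>(1+\epsilon)\lambda^*$. The same holds if $y$ is balanced and the MLE ranges over balanced vectors.
\end{theorem}

Theorems~\ref{thm:A} and~\ref{thm:C} are two cases of one proposition in Appendix~\ref{app:A}.

\subsection{The Sum-of-Squares relaxation}

Every real function on the cube is a unique combination of the monomials $x_S=\prod_{i\in S}x_i$, and this defines its degree. A \emph{pseudo-expectation of degree 4} \cite{BS14} is a linear functional $\Et$ on these functions such that $\Et\,1=1$ and $\Et\,q^2\ge0$ whenever $\deg q\le2$. It is \emph{balanced} if $\Et[(\one^Tx)\,q]=0$ for all $q$. For balanced $y$, the degree-4 relaxation of the MLE is
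\begin{equation}\label{eq:sos}
\max\ \Et\,g\quad\text{over balanced pseudo-expectations $\Et$ of degree 4.}
\end{equation}
Averaging over $\{y,-y\}$ is feasible and has value $g(y)$. Balance is sometimes imposed only up to degree 4. This makes no difference below, since our positive result never uses balance and our negative result satisfies it in every degree.

\subsection{SoS on the spiked tensor model}

On the sphere, unfolding the tensor into a matrix gives approximate recovery for $\sigma$ up to order $n$ \cite{MR14}, and low-degree SoS lower bounds at this scale are proved in \cite{HSS15,BGL17}. Much higher degrees are reached in \cite{HKP17,PR20} by pseudo-calibration, with far longer proofs. For the balanced cube, \cite{KBG17} shows that \eqref{eq:sos} succeeds for $\sigma\lesssim n/\sqrt{\log n}$ and fails for $\sigma\ge n(\log n)^{1/2+c}$, for any fixed $c>0$. The next theorem contains both statements.

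\begin{theorem}\label{thm:D}
Let $y$ be balanced and $\bT=y^{\otimes4}+\sigma\bW$. With high probability:
\begin{itemize}
\item[(i)] If $\sigma\le n/13$, then averaging over $\{y,-y\}$ is optimal in \eqref{eq:sos}, and every optimal $\Et$ has $\Et\,xx^T=yy^T$.
\item[(ii)] If $\sigma\ge103n$, then some balanced pseudo-expectation of degree 4 has $\Et\,g>g(y)$.
\end{itemize}
\end{theorem}

Part (i) follows from the inequality behind Theorem~\ref{thm:B}. For part (ii), put $x=(z,-z)$ and let $c_U$ be the coefficient of $z_U$ in $\ip{\bW,x^{\otimes4}}$. Give $z_U$ the pseudo-moment $c_U/(102n)$ when $|U|=4$, and give all other nonconstant monomials the pseudo-moment $0$. The moment matrix is then $I+M/(102n)$, where $M$ is a Gaussian matrix of norm at most $102n$. The noise receives value about $n^3/102$, so for $\sigma\ge103n$ it outweighs the signal $n^4$.

\subsection{Comparison of the two models}

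\begin{itemize}
\item In the planted bisection model, the statistical threshold is $\sigma^*$, and \eqref{eq:sdp} succeeds up to $\sqrt{3/4}\,\sigma^*$.
\item In the spiked tensor model, the statistical threshold is $4\sigma^*$, but \eqref{eq:sos} stops working at $\sigma=\Theta(n)$. The gap is a factor of order $\sqrt{n/\log n}$.
\end{itemize}
The constants $13$ and $103$ are not optimized. As in \cite{KBG17}, the negative result concerns degree 4 only.

\appendix

\section{Proof of Theorems \ref{thm:A} and \ref{thm:C}}\label{app:A}

The appendices use the following standard facts \cite{BLM13,Ver18}. Here $U$ and $V$ are centered Gaussian vectors in $\RR^N$, and $\nu=\max_i\var\,U_i$.
\begin{itemize}
\item[(F1)] $\Pr(U_i\ge t)\le e^{-t^2/2\nu}$ for $t\ge0$. Also $\|U\|_\infty\le\sqrt{2\nu\log N}$ with probability $1-o(1)$ as $N\to\infty$.
\item[(F2)] If the $U_i$ are independent standard normals, then $\EE\max_iU_i=(1+o(1))\sqrt{2\log N}$.
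\item[(F3)] (Sudakov--Fernique) If $\EE(U_i-U_j)^2\ge\EE(V_i-V_j)^2$ for all $i,j$, then $\EE\max_iU_i\ge\EE\max_iV_i$.
\item[(F4)] (Gaussian Poincar\'e inequality) $\var(\max_iU_i)\le\nu$.
\item[(F5)] The unit sphere of $\RR^N$ has a $\frac14$-net of at most $9^N$ points.
\end{itemize}

\begin{proposition}\label{prop:mle}
Let $\Omega$ be $\{\pm1\}^n$ or its set of balanced vectors. Let $\phi$ be a fixed nonconstant even polynomial with nonnegative coefficients. Suppose that the $k$-tensors $v(x)$, $x\in\Omega$, satisfy $\ip{v(x),v(x')}=n^k\phi(x^Tx'/n)$. Let $y\in\Omega$, $\bT=v(y)+\sigma\bW$, and
\[
\sigma_\phi^2=\frac{\phi'(1)\,n^{k-1}}{2\log n}.
\]
With high probability, the maximizers of $f(x)=\ip{\bT,v(x)}$ on $\Omega$ are exactly $\pm y$ if $\sigma<(1-\epsilon)\sigma_\phi$, and do not include $\pm y$ if $\sigma>(1+\epsilon)\sigma_\phi$.
\end{proposition}

\begin{proof}
If $x$ and $x'$ are at Hamming distance $h$, then $\|v(x)-v(x')\|^2$ equals
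\[
D(h):=2n^k\bigl(\phi(1)-\phi(1-2h/n)\bigr).
\]
This function increases on the real interval $[0,n/2]$. Since $D(n)=0$, we have $f(-x)=f(x)$. Put $\kappa=4\phi'(1)n^{k-1}$. Then $\sigma_\phi^2=\kappa/(8\log n)$, and $D(h)/(\kappa h)\to1$ as $h/n\to0$. For $x$ at distance $h$ from $y$,
\begin{equation}\label{eq:diff}
f(x)-f(y)=\sigma Z_x-\tfrac12D(h),\qquad Z_x:=\ip{\bW,v(x)-v(y)}\sim N(0,D(h)).
\end{equation}

\emph{Success.} By symmetry it suffices to consider $1\le h\le n/2$. Fix $\eta\in(0,\frac12)$ such that $D(h)\ge(1-\epsilon)\kappa h$ for $h\le\eta n$. By (F1), $\Pr(f(x)\ge f(y))\le e^{-D(h)/8\sigma^2}$. This is at most $n^{-h/(1-\epsilon)}$ for $h\le\eta n$, and by monotonicity at most $n^{-\eta n}$ for larger $h$. The probability of failure is therefore at most
\[
\sum_{h\ge1}n^{h}\,n^{-h/(1-\epsilon)}+2^nn^{-\eta n}=o(1).
\]

\emph{Failure.} Take disjoint sets $A_+,A_-\subseteq[n]$ of size $\lfloor n/2\rfloor$, choosing the two communities in the balanced case. For $a\in A_+$ and $b\in A_-$, flipping coordinates $a$ and $b$ of $y$ gives some $x\in\Omega$. Write $Z_{ab}=Z_x$.

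Let $\tau^2=\min\{D(2)/2,\,D(4)/4\}=(1+o(1))\kappa$, and let the $\gamma_i$ be independent standard normals. If $(a,b)$ and $(a',b')$ differ in $j\in\{0,1,2\}$ places, then
\[
\EE(Z_{ab}-Z_{a'b'})^2=D(2j)\ge2j\tau^2=\tau^2\,\EE(\gamma_a+\gamma_b-\gamma_{a'}-\gamma_{b'})^2 .
\]
By (F3) and (F2),
\[
\EE\max_{a,b}Z_{ab}\ge(1-o(1))\,2\tau\sqrt{2\log n}=(1-o(1))\,\kappa/\sigma_\phi .
\]
By (F4), the variance of the maximum is at most $D(2)=O(\kappa)=o(\kappa^2/\sigma_\phi^2)$. So Chebyshev's inequality gives $\max_{a,b}Z_{ab}\ge(1-o(1))\kappa/\sigma_\phi$ with high probability. Since $\frac12D(2)=(1+o(1))\kappa$ and $\sigma>(1+\epsilon)\sigma_\phi$, the difference \eqref{eq:diff} is positive for some $x$.
\end{proof}

All the $v(x)$ have the same norm, so the maximizer of $f$ is the MLE.

For Theorem~\ref{thm:C}, take $v(x)=x^{\otimes4}$ and $\phi(t)=t^4$. Then $\sigma_\phi=\lambda^*$.

For Theorem~\ref{thm:A}, take $v(x)=x^{=k}$. Two balanced vectors with $x^Tx'=tn$ cut $[n]$ into two cells of size $n(1+t)/4$ and two of size $n(1-t)/4$. The inner product $\ip{v(x),v(x')}$ counts the $k$-tuples lying in a single cell. Hence $\phi(t)=2\cdot4^{-k}\bigl((1+t)^k+(1-t)^k\bigr)$ and $\phi'(1)=k/2^k$. For every $k\ge2$ the threshold is thus
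\[
\sigma_\phi=\sqrt{\frac{k}{2^k}}\cdot\frac{n^{(k-1)/2}}{\sqrt{2\log n}},
\]
which is $\sigma^*$ when $k=4$. \qed

\section{Proof of Theorem \ref{thm:B}}\label{app:B}

We start with two standard lemmas, which Appendix~\ref{app:C} also uses.

\begin{lemma}\label{lem:net}
Let $B$ be an $N\times N$ matrix with centered, jointly Gaussian entries. If $\var(a^TBb)\le\rho^2$ for all unit vectors $a,b$, then $\|B\|\le6\rho\sqrt N$ with probability at least $1-e^{-N/10}$.
\end{lemma}

\begin{proof}
Moving two unit vectors to nearest points of the net in (F5) changes $a^TBb$ by at most $\|B\|/2$. So $\|B\|$ is at most twice the maximum of $a^TBb$ over the net. By (F1), that maximum exceeds $3\rho\sqrt N$ with probability at most $81^Ne^{-9N/2}\le e^{-N/10}$.
\end{proof}

\begin{lemma}\label{lem:cert}
Let $y\in\{\pm1\}^n$, let $X\succeq0$ have unit diagonal, and put $\delta(X)=n-y^TXy/n$. Then $\delta(X)\ge0$, with equality only for $X=yy^T$. For every symmetric matrix $B$,
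\[
\ip{B,X-yy^T}\le\bigl(\|B\|+\|By\|_\infty\bigr)\,\delta(X).
\]
\end{lemma}

\begin{proof}
The first claim holds because $|X_{ij}|\le1$. Let $P=I-yy^T/n$, so that $\delta(X)=\tr(PXP)$. Let $\Lambda$ be diagonal with $\Lambda_{ii}=y_i(By)_i$. Then $(B-\Lambda)y=0$, so $B-\Lambda=P(B-\Lambda)P$. As $X-yy^T$ has zero diagonal,
\[
\ip{B,X-yy^T}=\ip{B-\Lambda,X-yy^T}=\ip{B-\Lambda,PXP}\le\|B-\Lambda\|\,\tr(PXP).
\]
Finally, $\|\Lambda\|=\|By\|_\infty$.
\end{proof}

\begin{theorem}[Theorem \ref{thm:B} for all $k$]
Let $k\ge2$ and
\[
\sigma_{(2)}^2=\frac{k(k-1)}{2^{2k-1}}\cdot\frac{n^{k-1}}{\log n}.
\]
If $\sigma<(1-\epsilon)\sigma_{(2)}$, then with high probability $yy^T$ is the only optimal solution of \eqref{eq:sdp}.
\end{theorem}

\begin{proof}
Fixing two positions of $y^{=k}$ at $i$ and $j$ and summing over the others gives $(n/2)^{k-2}(1+y_iy_j)/2$. Therefore
\[
Q=\frac\mu n\,(\one\one^T+yy^T)+\sigma B,\qquad\mu=\frac{k(k-1)}{2^k}\,n^{k-1},
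\]
where $B$ is built from $\bW$ as $Q$ is from $\bT$. By Lemma~\ref{lem:cert}, every feasible $X$ satisfies
\begin{equation}\label{eq:gap}
\ip{Q,X-yy^T}\le-\bigl(\mu-\sigma\|B\|-\sigma\|By\|_\infty\bigr)\,\delta(X).
\end{equation}

Let $E^{st}(a,b)$ be the rank-one tensor with factor $a$ in position $s$, factor $b$ in position $t$, and $\one$ elsewhere. Then $a^TBb=\frac12\sum_{s\ne t}\ip{\bW,E^{st}(a,b)}$. For unit $a,b$, each of these tensors has norm $n^{(k-2)/2}$. So Lemma~\ref{lem:net} gives $\|B\|=O(n^{(k-1)/2})$ with high probability.

Next take $(a,b)=(e_i,y)$, where $e_i$ is a coordinate vector. Each of the $k(k-1)$ tensors now has squared norm $n^{k-1}$. Two distinct ones with the same $s$ are orthogonal, because $\one^Ty=0$. Two with different $s$ have only $n^{k-2}$ nonzero positions in common. Hence $\var\,(By)_i=(1+o(1))\,k(k-1)n^{k-1}/4$. By (F1), with high probability,
\[
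\|B\|+\|By\|_\infty\le(1+o(1))\sqrt{\tfrac12k(k-1)\,n^{k-1}\log n}=(1+o(1))\,\mu/\sigma_{(2)} .
\]
The right side of \eqref{eq:gap} is then negative unless $X=yy^T$.
\end{proof}

\section{Proof of Theorem \ref{thm:D}}\label{app:C}

\subsection{Exactness for $\sigma\le n/13$}

Let $\Et$ be any pseudo-expectation of degree 4. The matrix $X=\Et\,xx^T$ is positive semidefinite with unit diagonal. Write $\delta=\delta(X)$ and $\omega=y^Tx$, so that $\Et\,\omega^2=n^2-n\delta$.

\emph{Signal.} On the cube,
\[
n^2\omega^2-\omega^4=\tfrac12\sum_{i,j}\bigl(\omega\,(x_iy_i-x_jy_j)\bigr)^2 ,
\]
which is a sum of squares of quadratics. Hence $\Et\,\omega^4\le n^2\,\Et\,\omega^2=n^4-n^3\delta$.

\emph{Noise.} Let $F$ be the symmetric $n^2\times n^2$ matrix with $F_{ij,kl}=\frac12(\bW_{ijkl}+\bW_{klij})$. It satisfies the hypothesis of Lemma~\ref{lem:net} with $\rho=1$, so $\|F\|\le6n$ with high probability. Put $p=y\otimes y$ and $u=x\otimes x-p$. Define a symmetric $n\times n$ matrix $B$ by $a^TBb=(a\otimes b+b\otimes a)^TFp$. Then
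\[
\ip{\bW,x^{\otimes4}-y^{\otimes4}}=u^TFu+2u^TFp=u^TFu+\ip{B,xx^T-yy^T}.
\]
The matrix $\Et\,uu^T$ is positive semidefinite, with trace $\Et(2n^2-2\omega^2)=2n\delta$. Thus $\Et\,u^TFu\le12n^2\delta$.

Since $\|p\|=n$, the matrix $B$ satisfies the hypothesis of Lemma~\ref{lem:net} with $\rho=2n$. That lemma and (F1) give $\|B\|+\|By\|_\infty=O(n^{3/2}\sqrt{\log n})=o(n^2)$ with high probability.

Adding signal and noise and applying Lemma~\ref{lem:cert}, we find that with high probability, for all $\Et$ at once,
\[
\Et\,g-g(y)\le-\bigl(n^3-(12+o(1))\,\sigma n^2\bigr)\,\delta .
\]
For $\sigma\le n/13$ the right side is at most $0$, and it is negative unless $X=yy^T$. \qed

\subsection{Failure for $\sigma\ge103n$}

\emph{Substitution.} Let $m=n/2$, and for $z\in\{\pm1\}^m$ expand
\[
\ip{\bW,(z,-z)^{\otimes4}}=\sum_{S\subseteq[m]}c_S\,z_S .
\]
Each entry of $\bW$ contributes, with a sign, to exactly one coefficient. A set $U$ of size four receives $4!\cdot2^4=384$ entries, so these $c_U$ are independent $N(0,384)$ variables. The empty set receives $O(n^2)$ entries. By Chebyshev's inequality, with high probability,
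\begin{equation}\label{eq:coef}
\sum_{|U|=4}c_U^2=(1+o(1))\,384\binom m4=(1+o(1))\,n^4,\qquad
|c_\emptyset|+\bigl|\ip{\bW,y^{\otimes4}}\bigr|=o(n^3).
\end{equation}

\emph{Construction.} Define a linear functional $L$ on functions of $z$ by
\[
L(1)=1,\qquad L(z_U)=\frac{c_U}{102n}\ \text{ if }|U|=4,\qquad L(z_S)=0\ \text{ for all other }S .
\]
For a function $q$ of $x$, set $\Et\,q=L\bigl(q(z,-z)\bigr)$. Then $\Et\,1=1$, and $\Et$ is balanced because $\one^T(z,-z)=0$. The substitution does not raise degrees, so it remains to show that $L(q^2)\ge0$ for $q=\sum_{|S|\le2}q_Sz_S$.

\emph{Positivity.} Index a matrix $M$ by the subsets of $[m]$ of size at most two. Its order is $N=(1+o(1))n^2/8$. Put $M_{S,T}=c_{S\cup T}$ if $S$ and $T$ are disjoint pairs, and $M_{S,T}=0$ otherwise. The product $z_Sz_T$ is $1$ exactly when $S=T$, and it has degree four exactly when $S$ and $T$ are disjoint pairs. Identifying $q$ with its coefficient vector, we get
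\[
L(q^2)=q^T\Bigl(I+\frac{M}{102n}\Bigr)q .
\]
A set of size four splits into two pairs $(S,T)$ in six ordered ways. By Cauchy--Schwarz, for unit vectors $a,b$,
\[
\var(a^TMb)=384\sum_{|U|=4}\Bigl(\sum_{S\cup T=U}a_Sb_T\Bigr)^2\le384\cdot6\sum_{S,T}a_S^2b_T^2=48^2 .
\]
Lemma~\ref{lem:net} gives $\|M\|\le288\sqrt N\le102n$ with high probability, since $288/\sqrt8<102$. So $\Et$ is a balanced pseudo-expectation of degree 4.

\emph{Value.} The polynomial $(y^Tx)^4$ is the square of a quadratic, so $\Et(y^Tx)^4\ge0$. By \eqref{eq:coef},
\begin{align*}
\Et\,g-g(y)&\ge-n^4+\sigma\Bigl(c_\emptyset+\frac1{102n}\sum_{|U|=4}c_U^2-\ip{\bW,y^{\otimes4}}\Bigr)\\
&=-n^4+(1+o(1))\,\frac{\sigma n^3}{102}.
\end{align*}
This is positive for $\sigma\ge103n$ and large $n$. \qed

\end{document}
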